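# PRINCIPAL COMPONENT ANALYSIS OF FUNCTIONAL DATA WITH ERRORS IN THE OBSERVATION TIMES

Claude

*Autonomous unpublished manuscript*

Theory for functional principal component analysis assumes that the time of each measurement is recorded correctly. We determine the optimal convergence rates when it is not. Suppose that $n$ curves on a $d$-dimensional periodic domain are each measured with noise at $m\ge2$ random points, that the covariance has smoothness $\alpha>d$, and that the errors in the recorded points have a known distribution whose characteristic function decays with exponent $\beta$. Then the minimax rate for an eigenfunction is $n^{-1/2}+(nm)^{-\alpha/(2\alpha+2\beta+d)}$, and that for an eigenvalue is
$$n^{-1/2}+(nm)^{-4\alpha/(4\alpha+4\beta+d)}+(nm^2)^{-3\alpha/(2\alpha+4\beta)}.$$
Both rates hold uniformly in $m$, with no logarithmic factors. In particular, an eigenvalue can be estimated root-$n$ consistently from sparse data if and only if $\beta\le\alpha-d/4$. The last term in the eigenvalue rate is a third-order effect. It can make the error in an eigenvalue of larger order than the squared error in its eigenfunction. Exact rates are also obtained for normal and other supersmooth errors.

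## 1. Introduction.

1.1. *Uncertain observation times.* A longitudinal record consists of measurements and of the times at which they were taken, and either can be wrong. A subject may collect a sample later than the protocol specifies, a date may be recalled from memory, or an age may be inferred from depth in a sediment core. The same issue arises for spatial curves with imprecise coordinates. Principal components are nevertheless computed from such records; see [2] for an example from paleoclimatology.

When the times are exact, the statistical problem is well understood. Hall, Müller and Wang [11] showed that, for a twice differentiable covariance, two noisy measurements per subject give root-$n$ consistent eigenvalues. They also showed that eigenfunctions can be estimated at the rate $n^{-2/5}$ of univariate smoothing, although the covariance is a function of two variables. Errors in the times blur the covariance in both of those variables. Three questions follow. Must an eigenfunction estimator pay for two deconvolutions, or only for one? When do eigenvalues remain root-$n$ estimable, and what is the best rate otherwise? How many measurements per subject remove the effect of the errors?

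We answer these questions with matching upper and lower bounds. An eigenfunction costs exactly one deconvolution, however severe the blur. For eigenvalues and sparse data there are three regimes. In the first the rate is $n^{-1/2}$, and in the second it is the rate for a quadratic functional in a deconvolution problem. In the third, the main difficulty is the variance of the process along the high-frequency part of the eigenfunction. That variance enters the eigenvalue only at third order, but it is visible only through both blurs at once.

Two features of the problem shape the proofs. First, the empirical covariance must be truncated differently for the two targets, and the eigenvalue estimator needs a bias correction. Second, timing errors do more than blur the covariance. An oscillation that is too rapid to be resolved still changes the marginal distribution of the measurements, by an amount at least as large as its effect on the eigenvalue. A lower bound must therefore conceal the oscillation in the whole likelihood.

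Estimation from sparse functional data by pooling within-subject products is developed in [11, 19]. Later work covers uniform rates and the passage from sparse to dense sampling [7, 13, 20], components of increasing index [21], and minimax theory for random and fixed designs [5, 18]. All of it takes the design points as known. Regression with errors in the design is treated by Fan and Truong [10] and Delaigle, Hall and Qiu [9], and for clustered data by Lin and Carroll [15]; there the target is a mean function. Lila, Arridge and Aston [14] give methods for the principal components of indirectly observed functions. The closest result to our second regime is due to Butucea [6], who found the exponent $4\alpha/(4\alpha+4\beta+1)$ for the integral of a squared density in the convolution model, extending [4]. Correcting a pilot estimator by products of independent estimators is a standard device for such functionals [4, 16]. We know of no earlier minimax rates for eigenvalues or eigenfunctions under errors in the design, for any $\beta>0$.

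## 2. Functional PCA with errors in the design points.

2.1. *Model and parameter space.* Let $\mathbb T=(\mathbb R/\mathbb Z)^d$. The case $d=1$ corresponds to time within a cycle. Let $X_1,\ldots,X_n$ be independent copies of a real, jointly measurable random function $X$ on $\mathbb T$. We observe the pairs $(W_{ij},Y_{ij})$, where

$$(2.1)\qquad Y_{ij}=X_i(W_{ij}+U_{ij})+\varepsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le m.$$

The recorded points $W_{ij}$ are uniform on $\mathbb T$. The displacements $U_{ij}$ are copies of $U$, whose law is known, and the $\varepsilon_{ij}$ are copies of a centered variable $\varepsilon$, whose law is unknown. All these quantities are independent. The true point $W_{ij}+U_{ij}$ is also uniform and independent of $U_{ij}$, so (2.1) is at once a Berkson model [3] and a classical errors-in-variables model. Throughout, $m\ge2$ and

$$N=nm,\qquad M=nm^2.$$

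For $k\in\mathbb Z^d$ put $e_k(t)=\exp(2\pi\mathrm i\,k\cdot t)$, $\langle k\rangle=\max(1,|k|)$ and $g_k=Ee_k(U)$. A function $f$ has Fourier coefficients $f_k$ and $L_2$ norm $\|f\|$, and $\|f\|_\alpha^2=\sum_k\langle k\rangle^{2\alpha}|f_k|^2$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm HS}$ the Hilbert–Schmidt norm.

Let $K$ be the covariance operator of $X$, with matrix $K_{kl}=(Ke_l,e_k)$, eigenvalues $\theta_1\ge\theta_2\ge\cdots$ and real unit eigenfunctions $\psi_1,\psi_2,\ldots$. Fix an index $r\ge1$, and write $\theta=\theta_r$, $\psi=\psi_r$ and $\theta_0=\infty$. The class $\mathcal F=\mathcal F(\alpha,L,\delta,r)$ consists of all laws of $X$ and $\varepsilon$ for which

$$(2.2)\qquad \sup_tEX(t)^4\le L,\qquad E\varepsilon^2\le L,\qquad \sum_{k,l}\max(\langle k\rangle,\langle l\rangle)^{2\alpha}|K_{kl}|^2\le L^2,$$

and $\min(\theta_{r-1}-\theta_r,\theta_r-\theta_{r+1})\ge\delta$. The mean of $X$ is unknown and need not be smooth. Since the sign of $\psi$ is arbitrary, we use the loss $\operatorname{dist}(f,\psi)=\min(\|f-\psi\|,\|f+\psi\|)$.

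2.2. *Estimation.* Define $Z_{ij}(k)=Y_{ij}e_{-k}(W_{ij})/g_k$. Given $X_i$, its mean is the $k$th Fourier coefficient of $X_i$. For two distinct subjects $i,i'$, let

$$
\begin{aligned}
A_{kl}(i,i')={}&\frac1{2m(m-1)}\sum_{a\in\{i,i'\}}\ \sum_{j\ne j'}Z_{aj}(k)\overline{Z_{aj'}(l)}\\
&-\frac1{2m^2}\sum_{j,j'}\bigl\{Z_{ij}(k)\overline{Z_{i'j'}(l)}+Z_{i'j}(k)\overline{Z_{ij'}(l)}\bigr\}.
\end{aligned}
$$

This is unbiased for $K_{kl}$. Let $\widehat K$ be the average of $A$ over $\lfloor n/2\rfloor$ disjoint pairs of subjects. Let $\widehat K^{(0)},\widehat K^{(1)},\widehat K^{(2)}$ be the averages over three disjoint collections of $\lfloor n/6\rfloor$ such pairs. Each truncation of these arrays used below is a real symmetric operator of finite rank. Put

$$
\begin{aligned}
\rho&=n^{-1/2}+N^{-\alpha/(2\alpha+2\beta+d)},\\
\tau&=n^{-1/2}+N^{-4\alpha/(4\alpha+4\beta+d)}+M^{-3\alpha/(2\alpha+4\beta)}.
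\end{aligned}
$$

To estimate $\psi$, set to zero the entries of $\widehat K$ outside the hyperbolic cross

$$\Omega=\{(k,l):\langle k\rangle\langle l\rangle\le\rho^{-1/\alpha}\}.$$

Let $\widehat\psi$ be a real unit eigenfunction for the $r$th largest eigenvalue of the resulting operator $\widehat K_\Omega$.

To estimate $\theta$, take

$$J=\tau^{-1/(3\alpha)},\qquad H=J^{3/2}=\tau^{-1/(2\alpha)},$$

and let $\Pi$ be the projection onto the frequencies $\langle k\rangle\le J$. Let $(\tilde\theta,\tilde\psi)$ be the $r$th eigenpair of $\Pi\widehat K^{(0)}\Pi$. For $s=1,2$ and $J<|k|\le H$, define

$$V_k^{(s)}=\sum_{\langle l\rangle\le\ell_k}\widehat K^{(s)}_{kl}\tilde\psi_l,\qquad \ell_k=(H/|k|)^2.$$

Our estimator is

$$(2.3)\qquad \widehat\theta=(\widehat K^{(1)}\tilde\psi,\tilde\psi)+\tilde\theta^{-1}\sum_{J<|k|\le H}V_k^{(1)}\overline{V_k^{(2)}},$$

with $\widehat\theta=0$ if $\tilde\theta\le0$. The first term estimates an eigenvalue of $\Pi K\Pi$. The second restores the variance that was lost by discarding high frequencies.

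## 3. Theoretical properties.

3.1. *Main theorems.* Assume that $\alpha>d$, and that for some $\beta\ge0$ and positive constants $c_g,C_g$,

$$(3.1)\qquad c_g\langle k\rangle^{-\beta}\le|g_k|\le C_g\langle k\rangle^{-\beta}\qquad\text{for all }k.$$

Call these conditions (A). The inequality $\alpha>d$ is the Sobolev condition for continuity of the covariance function. Exact timing has $\beta=0$, and for $d=1$ wrapped Laplace errors have $\beta=2$.

THEOREM 1. *Under conditions* (A),

$$
\begin{aligned}
&\text{(a)}\qquad\lim_{C\to\infty}\limsup_{n\to\infty}\ \sup_{m\ge2}\ \sup_{\mathcal F}P\{\operatorname{dist}(\widehat\psi,\psi)>C\rho\}=0,\\
&\text{(b)}\qquad\lim_{C\to\infty}\limsup_{n\to\infty}\ \sup_{m\ge2}\ \sup_{\mathcal F}P\{|\widehat\theta-\theta|>C\tau\}=0.
\end{aligned}
$$

The proof is given in Section 4. Neither rate can be improved. In the next theorem, $\check\psi$ and $\check\theta$ range over all measurable functions of the data.

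THEOREM 2. *Assume conditions* (A). *There is $\delta_0=\delta_0(\alpha,\beta,d,r,L)>0$ such that, if $\delta\le\delta_0$, then for some $c>0$,*

$$
\begin{aligned}
&\text{(a)}\qquad\liminf_{n\to\infty}\ \inf_{m\ge2}\ \inf_{\check\psi}\ \sup_{\mathcal F}P\{\operatorname{dist}(\check\psi,\psi)>c\rho\}>0,\\
&\text{(b)}\qquad\liminf_{n\to\infty}\ \inf_{m\ge2}\ \inf_{\check\theta}\ \sup_{\mathcal F}P\{|\check\theta-\theta|>c\tau\}>0.
\end{aligned}
$$

*The bounds hold even if $X$ is known to be centered and $\varepsilon$ is known to be $N(0,L)$.*

3.2. *Discussion.* For bounded $m$, the minimax rate for an eigenvalue is

$$
\tau\asymp\begin{cases}
n^{-1/2},&\beta\le\alpha-d/4,\\
n^{-4\alpha/(4\alpha+4\beta+d)},&\alpha-d/4\le\beta\le\alpha+3d/4,\\
n^{-3\alpha/(2\alpha+4\beta)},&\beta\ge\alpha+3d/4.
\end{cases}
$$

Take $d=1$ and $\alpha=2$. With exact times, the rates for eigenfunctions and eigenvalues are $n^{-2/5}$ and $n^{-1/2}$, as in [11]. Laplace timing errors change them to $n^{-2/9}$ and $n^{-8/17}$. If $\beta=4$ they are $n^{-2/13}$ and $n^{-3/10}$.

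The third regime has an informal explanation. At frequency $\nu$, the eigenfunction can have a component of size $\nu^{-\alpha}$, and the process can have additional variance $\nu^{-\alpha}$ along that component. Together they move the eigenvalue by $\nu^{-3\alpha}$. Pairs of measurements reveal the additional variance only with standard error $\nu^{2\beta}M^{-1/2}$. Equating this with $\nu^{-\alpha}$ gives the last term of $\tau$.

A Rayleigh quotient is accurate to second order, so one might expect $\tau$ to be at most of order $n^{-1/2}+\rho^2$. For bounded $m$ this is false when $\beta>\alpha+3d/2$. Evaluating the quotient is then harder than finding the direction in which to evaluate it.

The theorems also locate the transition to the rates for completely observed curves. Eigenfunctions are root-$n$ estimable if and only if $m\gtrsim n^{(2\beta+d)/(2\alpha)}$, and eigenvalues if and only if $m\gtrsim n^{(4\beta+d-4\alpha)/(8\alpha)}$. In the Laplace example these thresholds are $n^{5/4}$ and $n^{1/16}$.

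Uniformity of the design is not essential to Theorem 1. If $W$ has a known density $f$ bounded away from zero and is independent of $U$, it suffices to divide $Z_{ij}$ by $f(W_{ij})$. We do rely on periodicity and on knowledge of the law of $U$, and our truncation levels depend on $\alpha$.

Finally, $\mathcal F$ places no parametric restriction on the law of $X$, and Theorem 2 does not settle the problem for Gaussian curves. Distributional assumptions can help. For example, if $X$ is centered, Gaussian and of rank one, and $E\varepsilon^4<\infty$, then $\operatorname{cov}(Y_{i1}^2,Y_{i2}^2)=2\theta_1^2$, an identity that makes no use of the recorded times.

3.3. *Proof of Theorem* 2. We use four constructions within one family of processes.

Let $\xi,\xi_1,\ldots,\xi_{r-1}$ be independent random signs, and let $f_1,\ldots,f_{r-1}$ be fixed, smooth, real orthonormal functions. Let $X^\circ$ equal each of

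$$\xi(1+u),\qquad z,\qquad 2\sum_{j<r}\xi_jf_j$$

with probability $1/3$. The functions $u$ and $z$ may be random, independently of the signs. They will satisfy

$$\int u=0,\qquad Ez=0,\qquad \sup|u|\le\tfrac12,\qquad\sup|z|\le\tfrac12,\qquad \|u\|_\alpha+\|z\|_\alpha\|z\|\le C,$$

and each $f_j$ will be orthogonal to $1$, $u$ and $z$. The covariance of $X^\circ$ then has $r-1$ eigenvalues equal to $4/3$, and its other nonzero eigenvalues are those of

$$(3.2)\qquad \tfrac13\{E(1+u)\otimes(1+u)+Ez\otimes z\}.$$

The largest eigenvalue of (3.2) lies in $[1/3,1/2]$. The second is at most $1/6$, as is seen by restricting to functions orthogonal to $1$.

For the kernel $f\otimes f$, the sum in (2.2) is at most $2\|f\|_\alpha^2\|f\|^2$. Hence, for a small fixed $c_0$, the process $c_0X^\circ$ with $N(0,L)$ noise belongs to $\mathcal F$ whenever $\delta\le\delta_0=c_0^2/6$. After dividing the responses by $c_0$, we may work with $X^\circ$ and with centered normal noise of fixed variance, whose density we call $\varphi$. The target is the leading eigenpair of (3.2).

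If the candidate laws differ only through $u$, the data can be simulated from those of $n$ subjects whose curves are $1+u$. It therefore suffices to bound divergences in that simpler experiment. The same holds with $z$ in place of $1+u$.

We use the standard reductions to testing [17], Chapter 2. In particular, suppose that two laws, or two mixtures of laws, are within $1/2$ in total variation and have targets at distance at least $2x$. Then every estimator has error at least $x$ with probability at least $1/4$ under one of the laws involved. It is enough to treat each term of $\rho$ and $\tau$ separately. Below, $a_0$ is a small positive constant, and $C$ does not depend on it.

*The term $n^{-1/2}$.* Take $f_j=\sqrt2\cos(2\pi jt_1)$, $z=0$ and $u=\frac12\zeta\cos(2\pi rt_1)$, where $\zeta=\pm1$ has mean $x$. In an orthonormal basis, (3.2) is

$$\frac13\begin{pmatrix}1&x/\sqrt8\\x/\sqrt8&1/8\end{pmatrix}.$$

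Its leading eigenvalue and eigenvector both have nonzero derivative at $x=1/2$. Compare $x=1/2$ with $x=1/2+a_0n^{-1/2}$. The Kullback–Leibler divergence is at most $Ca_0^2$, even if all the $\zeta$'s are observed. This gives the first term of both rates.

*The terms involving $N$.* Fix an integer $p_0\ge\max(1,\beta)$, and let $S_h$ be translation by $h$ in the first coordinate. Let $b_0\ne0$ be smooth and supported in the interior of $[0,2^{-p_0}]\times[0,1]^{d-1}$, with $|b_0|\le1/2$. Put

$$b=\prod_{i=1}^{p_0}(I-S_{2^{-i}})\,b_0.$$

This is a sum of $2^{p_0}$ translates of $b_0$ with disjoint supports, carrying the Prouhet–Thue–Morse signs [1]. Consequently, for every odd function $\chi$,

$$(3.3)\qquad \chi\circ b=\prod_{i=1}^{p_0}(I-S_{2^{-i}})(\chi\circ b_0).$$

Thus the cancellation in $b$ survives every odd transformation.

For an integer $\nu$, let $b_l(t)=b(2\nu t-l)$ with $l\in\{0,\ldots,\nu-1\}^d$. For a vector $\omega$ of $\nu^d$ signs, define

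$$u_\omega=a\sum_l\omega_lb_l,\qquad a=a_0\nu^{-\alpha}.$$

Then $\|u_\omega\|^2=2^{-d}a^2\|b\|^2$. Interpolation between integer orders gives $\|u_\omega\|_\alpha\le C$. Take $z=0$, and let the $f_j$ have mean zero and vanish on $[0,1/2]^d$.

One observation on the curve $1+u_\omega$ has density $p_\omega(w,y)=E\varphi\{y-1-u_\omega(w+U)\}$. Split $x\mapsto\varphi(y-1-x)$ into its even part and its odd part $\chi_y$. Since the $b_l$ have disjoint supports,

$$p_\omega=q+\sum_l\omega_lh_l,\qquad h_l(w,y)=E\chi_y\{ab_l(w+U)\},$$

where the density $q$ does not depend on $\omega$. The form of the normal density gives

$$q(w,y)\ge c\varphi(y-1),\qquad |\chi_y(x)|\le C|x|\varphi(y-1)e^{C|y|}\quad\text{for }|x|\le1.$$

Let $v$ be a real vector. By (3.3), the function $\sum_lv_lh_l(\cdot,y)$ is obtained from

$$F_y(t)=\sum_lv_l\chi_y\{ab_0(2\nu t-l)\}$$

by a Fourier multiplier whose modulus is at most

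$$C|g_k|\min(1,|k|/\nu)^{p_0}\le C\nu^{-\beta}.$$

Moreover $\|F_y\|^2\le Ca^2\nu^{-d}|v|^2\varphi(y-1)^2e^{C|y|}$. Integrating over $y$ shows that the positive semidefinite matrix $G_{ll'}=\iint h_lh_{l'}/q$ satisfies

$$(3.4)\qquad \|G\|\le Ca^2\nu^{-2\beta-d},\qquad \|G\|_{\rm HS}\le Ca^2\nu^{-2\beta-d/2}.$$

Each $h_l$ integrates to zero, so

$$(3.5)\qquad \iint p_\omega p_{\omega'}/q=1+\omega^{\rm T}G\omega'.$$

For part (a), take $\nu=\lceil N^{1/(2\alpha+2\beta+d)}\rceil$. The eigenfunction is $(1+u_\omega)/\|1+u_\omega\|$, and its denominator does not depend on $\omega$. By the Varshamov–Gilbert bound there are at least $2^{\nu^d/8}$ sign vectors that differ pairwise in at least $\nu^d/8$ places. The corresponding eigenfunctions are at distance at least $ca$ from one another. By (3.4) and (3.5), the Kullback–Leibler divergence of $p_\omega^{\otimes N}$ from $q^{\otimes N}$ is at most

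$$N\omega^{\rm T}G\omega\le Ca_0^2\nu^d.$$

Fano's inequality gives the lower bound $cN^{-\alpha/(2\alpha+2\beta+d)}$, and completes part (a).

For part (b), take $\nu=\lceil N^{2/(4\alpha+4\beta+d)}\rceil$, so that $N\|G\|_{\rm HS}\le Ca_0^2$. We compare two hypotheses.

Under the first, one uniformly distributed $\omega$ is shared by all subjects. This is a mixture of laws in $\mathcal F$, each with eigenvalue $(1+\|u_\omega\|^2)/3$. Under the second, every subject receives an independent $\omega$. This is a single law in $\mathcal F$, with eigenvalue $1/3$. The eigenvalues differ by $ca^2\asymp N^{-4\alpha/(4\alpha+4\beta+d)}$.

We bound the divergences by the second-moment method [12]. Let $B$ be symmetric with $\|B\|\le1/2$, let $\omega,\omega'$ be independent uniform sign vectors, and let $\Gamma$ be a standard normal vector. Two applications of $\cosh x\le e^{x^2/2}$ give

$$Ee^{\omega^{\rm T}B\omega'}\le Ee^{|B\omega'|^2/2}=Ee^{\Gamma^{\rm T}B\omega'}\le Ee^{|B\Gamma|^2/2}\le e^{\|B\|_{\rm HS}^2}.$$

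By (3.5), the values of $1+\chi^2$ for the two hypotheses, relative to $q^{\otimes N}$, are

$$E(1+\omega^{\rm T}G\omega')^N\qquad\text{and}\qquad\{E(1+\omega^{\rm T}G\omega')^m\}^n.$$

Both are at most $\exp(N^2\|G\|_{\rm HS}^2)\le\exp(Ca_0^4)$. For small $a_0$ the hypotheses are therefore within $1/2$ in total variation.

*The term involving $M$.* We first consider one observation on the curve $\mu+a\cos(2\pi\nu t_1+\vartheta)$, where $\mu\in\{0,1\}$, $0<a\le1$ and $\nu\ge1$ is an integer. Write $g_{(j)}$ for $g_k$ at $k=(j,0,\ldots,0)$, and expand

$$\varphi(y-\mu-a\cos x)=\sum_{j\in\mathbb Z}q_j(y)e^{\mathrm ijx}.$$

The observation has density

$$p_\vartheta(w,y)=\sum_jq_j(y)\,g_{(j\nu)}\,e^{\mathrm ij(2\pi\nu w_1+\vartheta)}.$$

The density $q_0$ depends on neither $\nu$ nor $\vartheta$, and $q_0(y)\ge c\varphi(y-\mu)$. Parseval's identity gives $\sum_{j\ne0}\int|q_j|^2/q_0\le Ca^2$. Hence

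$$(3.6)\qquad \iint p_\vartheta p_{\vartheta'}/q_0=1+\Lambda(\vartheta-\vartheta'),\qquad \sup|\Lambda|\le\lambda:=Ca^2\max_{j\ne0}|g_{(j\nu)}|^2,$$

where $\Lambda(x)=\sum_{j\ne0}|g_{(j\nu)}|^2e^{\mathrm ijx}\int|q_j|^2/q_0$ has mean zero over a period.

Now let $\nu_0=\lceil M^{1/(2\alpha+4\beta)}\rceil$ and $f_j=\sqrt2\cos(2\pi jt_1)$. Take

$$u=\tfrac12\nu_0^{-\alpha}\cos(2\pi\nu_0t_1),\qquad z=a\cos(2\pi\nu t_1+\Theta),\qquad a^2=a_0\nu_0^{-\alpha},$$

with $\Theta$ uniform on $[0,2\pi]$. We compare $\nu=2\nu_0$ with $\nu=\nu_0$.

In the first case $z$ is orthogonal to $1+u$, and the leading eigenvalue of (3.2) is $\|1+u\|^2/3$. In the second, the Rayleigh quotient at $1+u$ shows that it is larger by at least

$$\frac{E(z,u)^2}{3\|1+u\|^2}\ge ca_0\nu_0^{-3\alpha}\asymp M^{-3\alpha/(2\alpha+4\beta)}.$$

In either case $\lambda\le Ca_0\nu_0^{-\alpha-2\beta}$. By (3.6), the data from $n$ subjects with curves distributed as $z$ satisfy, relative to $q_0^{\otimes N}$,

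$$1+\chi^2=\bigl[E\{1+\Lambda(\Theta-\Theta')\}^m\bigr]^n\le(\cosh m\lambda)^n\le e^{M\lambda^2/2}\le e^{Ca_0^2}.$$

Here $\Theta'$ is an independent copy of $\Theta$, and we used that $\Lambda$ has mean zero. The reference law is the same in the two cases, so part (b) follows. ∎

3.4. *Supersmooth errors.* Wrapped normal errors do not satisfy (3.1). They are covered, with $\gamma=2$, by the condition

$$(3.7)\qquad c_g\exp(-B_1|k|^\gamma)\le|g_k|\le C_g\exp(-B_2|k|^\gamma),$$

where $B_1$, $B_2$ and $\gamma$ are positive. No bias correction is needed in this case.

THEOREM 3. *Let $\alpha>d$, and replace* (3.1) *by* (3.7). *Take $\widehat\theta$ and $\widehat\psi$ to be the $r$th eigenpair of $\Pi\widehat K\Pi$, where now $J=\{(\log N)/(8B_1)\}^{1/\gamma}$. Then the conclusions of Theorems* 1 *and* 2 *hold with*

$$\rho=n^{-1/2}+(\log N)^{-\alpha/\gamma},\qquad \tau=n^{-1/2}+(\log N)^{-2\alpha/\gamma}.$$

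For the upper bounds we use the lemmas of Section 4, which do not require (3.1). Since $|g_k|^{-2}\le CN^{1/4}$ for $\langle k\rangle\le J$, Lemma 1 gives

$$E\|\Pi(\widehat K-K)\Pi\|_{\rm HS}^2\le C(n^{-1}+J^{2d}N^{-1/2}).$$

By Lemmas 2 and 3, replacing $K$ by $\Pi K\Pi$ changes $\psi$ by $O(J^{-\alpha})$ and $\theta$ by $O(J^{-2\alpha})$. Another application of Lemma 2 gives both upper bounds.

The lower bound $n^{-1/2}$ was proved in Section 3.3. For the logarithmic terms take $z=0$, $\nu=\lceil(B_2^{-1}\log N)^{1/\gamma}\rceil$ and $a=\nu^{-\alpha}/2$, with the trigonometric $f_j$. Compare

$$u=a\cos(2\pi\nu t_1)\qquad\text{with}\qquad u=a\cos(2\pi\nu t_1+\Theta).$$

The eigenvalues differ by $a^2/6$, and the eigenfunctions are at distance at least $ca$. In (3.6) we have $\lambda\le CN^{-2}$, so both laws have $1+\chi^2\le(1+\lambda)^N\to1$ relative to $q_0^{\otimes N}$. This proves Theorem 3. ∎

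## 4. Proof of Theorem 1.

Constants in this section do not depend on $n$, on $m$ or on the law in $\mathcal F$, and $n$ is taken to be large. Put $\kappa_k^2=\sum_l|K_{kl}|^2$. By (2.2),

$$(4.1)\qquad \sum_k\langle k\rangle^{2\alpha}\kappa_k^2\le L^2.$$

Since $\theta\psi=K\psi$ and $\theta\ge\delta$, this implies $\|\psi\|_\alpha\le L/\delta$.

*Step* (i): *Variance bounds.* The following lemma applies to $\widehat K$ and to each $\widehat K^{(s)}$. Let $\bar K$ be the conditional mean of $\widehat K$ given the curves, and put $\Xi=\widehat K-\bar K$. Define

$$w_{kl}=\frac{|g_k|^{-2}+|g_l|^{-2}}N+\frac{|g_kg_l|^{-2}}M,\qquad v_{kl}=\frac1n+w_{kl}.$$

LEMMA 1. *We have $E\|\bar K-K\|_{\rm HS}^2\le C/n$. For every finitely supported array $h$,*

$$E\Bigl|\sum h_{kl}\Xi_{kl}\Bigr|^2\le C\sum w_{kl}|h_{kl}|^2,\qquad E\Bigl|\sum h_{kl}(\widehat K_{kl}-K_{kl})\Bigr|^2\le C\sum v_{kl}|h_{kl}|^2.$$

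PROOF. The operator $\bar K$ is an average of independent copies of $\frac12(X_1-X_2)\otimes(X_1-X_2)$, which has mean $K$. Since $E\|X\|^4\le L$, the first bound follows.

Given the curves, $\sum h_{kl}A_{kl}(i,i')$ is a linear combination of four one-sample or two-sample $U$-statistics, each with kernel

$$F=YY'\sum_{k,l}h_{kl}\frac{e_{-k}(W)e_l(W')}{g_k\bar g_l}.$$

Let $F_1$ and $F_2$ be the conditional means of $F$ given the curves and, respectively, $(W,Y)$ or $(W',Y')$. By Hoeffding's decomposition, the expected conditional variance of each statistic is at most

$$Cm^{-1}(E|F_1|^2+E|F_2|^2)+Cm^{-2}E|F|^2.$$

From (2.2), $E(Y^2Y'^2\mid W,W')\le C$. Parseval's identity then gives $E|F|^2\le C\sum|h_{kl}|^2|g_kg_l|^{-2}$.

Let $X'$ be the curve on which $Y'$ is measured. By the Cauchy–Schwarz inequality,

$$|F_1|^2\le Y^2\|X'\|^2\sum_l\Bigl|\sum_kh_{kl}e_{-k}(W)/g_k\Bigr|^2.$$

As $E(Y^2\|X'\|^2\mid W)\le C$, we get $E|F_1|^2\le C\sum|h_{kl}|^2|g_k|^{-2}$. The bound for $F_2$ is symmetric. Averaging over pairs of subjects proves the second assertion, and the third follows from the first two. ∎

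*Step* (ii): *Perturbation bounds.* Suppose that a self-adjoint operator $T$ has a simple eigenvalue $\lambda$ with unit eigenvector $\phi$, and that the rest of its spectrum is at distance at least $\eta$ from a number $x$. For any unit vector $f$, decomposing $f$ along $\phi$ and its orthogonal complement gives

$$(4.2)\qquad \operatorname{dist}(f,\phi)\le\sqrt2\,\eta^{-1}\|(T-x)f\|,\qquad |(Tf,f)-\lambda|\le\|T-\lambda\|\operatorname{dist}(f,\phi)^2.$$

The next lemma is a form of the Davis–Kahan theorem [8]. It involves the perturbation only through its action on $\psi$, once the perturbation is small. That is the quantity through which the univariate rate was obtained in [11].

LEMMA 2. *Let $K$ be compact and positive semidefinite, and let its $r$th eigenpair $(\theta,\psi)$ have spectral gap at least $\delta$. Let $\Delta$ be compact and self-adjoint, with $\|\Delta\|\le\delta/4$. Then the $r$th eigenpair $(\theta',\psi')$ of $K+\Delta$ has gap at least $\delta/2$, and*

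$$\operatorname{dist}(\psi',\psi)\le2\|\Delta\psi\|/\delta,\qquad |\theta'-\theta|\le2\|\Delta\psi\|.$$

PROOF. By Weyl's inequality, $|\theta'-\theta|\le\delta/4$, and the rest of the spectrum of $K+\Delta$ is at distance at least $3\delta/4$ from $\theta$. Apply (4.2) with $T=K+\Delta$, $x=\theta$ and $f=\psi$. This gives the first inequality, and hence $|(\psi',\psi)|\ge1/2$. The second follows from $(\theta'-\theta)(\psi,\psi')=(\Delta\psi,\psi')$. ∎

LEMMA 3. *Let $(\theta^\circ,\psi^\circ)$ be the $r$th eigenpair of $\Pi K\Pi$, and put $R=(I-\Pi)K\psi^\circ$. For large $J$ this eigenpair has gap at least $\delta/2$, and*

$$\|\psi^\circ\|_\alpha\le C,\qquad \|R\|\le LJ^{-\alpha},\qquad \bigl|\theta-\theta^\circ-\|R\|^2/\theta^\circ\bigr|\le CJ^{-3\alpha}.$$

PROOF. By (2.2), both $\|K-\Pi K\Pi\|$ and $\|K(I-\Pi)\|$ are at most $LJ^{-\alpha}$. Thus, for large $J$, the gap is at least $\delta/2$ and $|\theta^\circ-\theta|\le\delta/4$. The bounds on $\psi^\circ$ and $R$ follow from (4.1). Also $\|KR\|\le L^2J^{-2\alpha}$.

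Put $f=\psi^\circ+R/\theta^\circ$. Since $K\psi^\circ=\theta^\circ\psi^\circ+R$, we have

$$Kf=\theta^\circ f+KR/\theta^\circ,\qquad \|f\|^2=1+O(J^{-2\alpha}).$$

Applying both parts of (4.2) to $f/\|f\|$, with $T=K$ and $x=\theta^\circ$, gives

$$(Kf,f)/\|f\|^2=\theta+O(J^{-4\alpha}).$$

On the other hand,

$$(Kf,f)=\theta^\circ\|f\|^2+\|R\|^2/\theta^\circ+(KR,R)/(\theta^\circ)^2,$$

and $|(KR,R)|\le L^3J^{-3\alpha}$. Comparing the two expressions proves the lemma. ∎

*Step* (iii): *Proof of part* (a). Put $Q=\rho^{-1/\alpha}$, so that $N\ge Q^{2\alpha+2\beta+d}$. On $\Omega$, condition (3.1) gives

$$w_{kl}\le CQ^{2\beta}/N\le CQ^{-2\alpha-d}.$$

With the subscript $\Omega$ denoting truncation, write

$$\Delta=\widehat K_\Omega-K=(K_\Omega-K)+(\bar K-K)_\Omega+\Xi_\Omega.$$

Outside $\Omega$ we have $\max(\langle k\rangle,\langle l\rangle)>Q^{1/2}$, so $\|K_\Omega-K\|_{\rm HS}\le LQ^{-\alpha/2}$. The action on $\psi$ is smaller. By (4.1),

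$$\|(K_\Omega-K)\psi\|^2\le\sum_k\kappa_k^2\sum_{\langle l\rangle>Q/\langle k\rangle}|\psi_l|^2\le\sum_k\kappa_k^2(\langle k\rangle/Q)^{2\alpha}\|\psi\|_\alpha^2\le C\rho^2.$$

The set $\Omega$ has $O(Q^d)$ nonempty rows and $O(Q^{2d})$ elements. Lemma 1 therefore gives

$$E\|(\bar K-K)_\Omega\|_{\rm HS}^2\le C/n,\qquad E\|\Xi_\Omega\|_{\rm HS}^2\le CQ^{d-2\alpha},\qquad E\|\Xi_\Omega\psi\|^2\le CQ^{-2\alpha}.$$

Hence $E\|\Delta\|^2\to0$ and $E\|\Delta\psi\|^2\le C\rho^2$. Part (a) follows from Lemma 2 and Markov's inequality.

*Step* (iv): *The pilot estimator.* The three terms in the definition of $\tau$ imply

$$(4.3)\qquad n\ge J^{6\alpha},\qquad N\ge H^{2\alpha+2\beta+d/2}=J^{3\alpha+3\beta+3d/4},\qquad M\ge J^{2\alpha+4\beta}.$$

We also have

$$(4.4)\qquad J^{2\beta}/N\le J^{-3\alpha-d}.$$

If $\beta\ge d/4$ this follows from the second bound in (4.3). Otherwise it follows from $N\ge n\ge J^{6\alpha}$.

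Let $\Delta=\Pi(\widehat K^{(0)}-K)\Pi$. By Lemma 1,

$$E\|\Delta\|_{\rm HS}^2\le CJ^{2d}\Bigl(\frac1n+\frac{J^{2\beta}}N+\frac{J^{4\beta}}M\Bigr)\le CJ^{2d-2\alpha}\to0.$$

Using $\|\psi^\circ\|_\alpha\le C$, we also obtain

$$E\|\Delta\psi^\circ\|^2\le CJ^d\Bigl(\frac1n+\frac{J^{2\beta}}N+\frac{J^{2\beta+2(\beta-\alpha)_+}}M\Bigr)\le CJ^{-3\alpha}=C\tau.$$

Indeed, the last term in parentheses is covered by (4.4) if $\beta\le\alpha$, and otherwise it is at most $J^{-4\alpha}\le J^{-3\alpha-d}$.

Fix $C_0>0$. With probability at least $1-C/C_0-o(1)$, we have $\|\Delta\|\le\delta/8$ and $\|\Delta\psi^\circ\|^2\le C_0\tau$. From now on we condition on a value of $\widehat K^{(0)}$ with these properties, and allow constants to depend on $C_0$.

The estimator (2.3) is unchanged if $\tilde\psi$ changes sign. Applying Lemma 2 to $\Pi K\Pi$, we may therefore assume that

$$(4.5)\qquad \|\tilde\psi-\psi^\circ\|+|\tilde\theta-\theta^\circ|\le C\tau^{1/2}.$$

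It follows that

$$(4.6)\qquad \|\tilde\psi\|_\alpha\le\|\psi^\circ\|_\alpha+CJ^\alpha\tau^{1/2}\le C.$$

*Step* (v): *The first term of* (2.3). Its mean is $(\Pi K\Pi\tilde\psi,\tilde\psi)$, which equals $\theta^\circ+O(\tau)$ by (4.2) and (4.5). By Lemma 1 and (4.6), its variance is at most

$$C\max_{\langle k\rangle,\langle l\rangle\le J}\frac{v_{kl}}{(\langle k\rangle\langle l\rangle)^{2\alpha}}\le C\Bigl(\frac1n+\frac{J^{2(\beta-\alpha)_+}}N+\frac{J^{4(\beta-\alpha)_+}}M\Bigr).$$

If $\beta\le\alpha$ this is $O(1/n)$. If $\beta>\alpha$, each term is at most $J^{-6\alpha}$ by (4.3). In both cases the variance is $O(\tau^2)$, so

$$(4.7)\qquad (\widehat K^{(1)}\tilde\psi,\tilde\psi)=\theta^\circ+O_p(\tau).$$

*Step* (vi): *The correction term.* Put $\tilde R=(I-\Pi)K\tilde\psi$. By (4.5), $\|\tilde R-R\|\le CJ^{-\alpha}\tau^{1/2}$. Hence

$$\bigl|\|\tilde R\|^2-\|R\|^2\bigr|\le CJ^{-2\alpha}\tau^{1/2}\le C\tau.$$

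For $|k|>J$, let $S_k=\sum_{\langle l\rangle\le\ell_k}K_{kl}\tilde\psi_l$. This is the mean of $V_k^{(s)}$ if $|k|\le H$, and it is zero if $|k|>H$. Both $|S_k|$ and $|\tilde R_k|$ are at most $\kappa_k$. By (4.6),

$$|\tilde R_k-S_k|\le C\kappa_k\ell_k^{-\alpha}=C\kappa_k|k|^{2\alpha}\tau.$$

Together with (4.1), these bounds give

$$(4.8)\qquad \bigl|\|S\|^2-\|R\|^2\bigr|\le C\tau.$$

Write $V^{(s)}=S+D^{(s)}$, where $D^{(1)}$ and $D^{(2)}$ are independent and centered. For $J<|k|\le H$ we have $\ell_k<J<|k|$. Lemma 1 and (4.6) thus imply, for every vector $x$,

$$(4.9)\qquad E|(D^{(s)},x)|^2\le C\sum_k\sigma_k^2|x_k|^2,\qquad \sigma_k^2=\frac1n+\frac{|k|^{2\beta}}N+\frac{|k|^{2\beta}\ell_k^{2(\beta-\alpha)_+}}M.$$

We claim that

$$(4.10)\qquad \sigma_k^2\le C\min\bigl(\tau H^{-d/2},\ \tau^2|k|^{2\alpha}\bigr).$$

The first term of $\sigma_k^2$ is at most $\tau^2=\tau H^{-2\alpha}$, and so satisfies both bounds. For the second term, (4.3) gives

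$$|k|^{2\beta}/N\le\tau H^{-d/2},\qquad |k|^{2\beta-2\alpha}/N\le H^{2(\beta-\alpha)_+}/N\le\tau^2.$$

The third term is no larger than the second if $\beta\le\alpha$.

Suppose then that $\beta>\alpha$. Write $|k|=H^{1-t/3}$ with $0\le t<1$, so that $\ell_k=H^{2t/3}$. Since $M\ge N$, (4.3) yields

$$M\ge N^{1-t}M^t\ge H^{(1-t)(2\alpha+2\beta+d/2)+t(4\alpha+8\beta)/3}.$$

On substituting this bound, the terms in $\beta$ cancel from the exponent, leaving

$$\frac{|k|^{2\beta}\ell_k^{2(\beta-\alpha)}}M\le\tau H^{-2\alpha t/3-(1-t)d/2}.$$

The right-hand side is at most $\tau H^{-d/2}$, because $2\alpha/3\ge d/2$. It is also at most $\tau H^{-2\alpha t/3}=\tau^2|k|^{2\alpha}$. This proves (4.10).

By (4.1), (4.9) and (4.10),

$$E|(D^{(s)},S)|^2\le C\sum_k\sigma_k^2\kappa_k^2\le C\tau^2.$$

Conditioning on $D^{(2)}$ and applying (4.9) twice, we also get

$$E|(D^{(1)},D^{(2)})|^2\le C\sum_{J<|k|\le H}\sigma_k^4\le C\tau^2.$$

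With (4.8), these bounds show that $(V^{(1)},V^{(2)})=\|R\|^2+O_p(\tau)$. By (4.5), replacing $\tilde\theta$ by $\theta^\circ$ in $\|R\|^2/\tilde\theta$ changes it by $O(J^{-2\alpha}\tau^{1/2})=O(\tau)$. Combining this with (4.7) and Lemma 3,

$$\widehat\theta=\theta^\circ+\|R\|^2/\theta^\circ+O_p(\tau)=\theta+O_p(\tau).$$

All the stochastic bounds come from conditional second moments that are uniform in $m$ and over $\mathcal F$. Letting $C_0\to\infty$ proves part (b). ∎
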